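\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Faithful Distributed Quantum Long Short-Term Memory with Virtual Qubits at Polynomial Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A distributed Quantum Long Short-Term Memory (QLSTM) network runs on modules that have fewer qubits than the model needs. Existing methods either drop the gates that join the parts of a circuit, which changes the model, or cut those gates at a cost exponential in their number. We remove both drawbacks for any fixed number of missing qubits. Consider an $N$-qubit circuit with $G$ gates in which each qubit meets at most $d$ two-qubit gates. We show that a $q$-qubit module can sample its output to total variation error $\varepsilon$ with $(2d)^{O(N-q)}G\varepsilon^{-3}$ gates in expectation. The best general overhead previously known to us is $2^{O((N-q)d)}$. In particular, one qubit can be removed from any circuit at polynomial cost, a problem left open by Marshall, Tura and Dunjko. As a consequence, classically linked modules reproduce the inference and training statistics of any centric QLSTM, with no stability assumption on the recurrence. We also prove that the split-circuit QLSTM lacks this property. The results are analytical and assume noiseless gates.
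\end{abstract}

\section{\uppercase{Introduction}}

Long short-term memory (LSTM) networks model sequences by passing a memory vector through learned gates \cite{lstm}. The quantum LSTM (QLSTM) computes these gates with variational quantum circuits (VQCs) \cite{qlstm}, and related recurrent quantum models are known to be universal approximators \cite{gmo}. With one feature per qubit, the width of each VQC grows with the input and hidden dimensions, so it can easily exceed that of the available processor.

Chen, Chen, Liu and Leung \cite{source} address this with a distributed QLSTM. They replace each wide, or \emph{centric}, VQC by independent small circuits on separate quantum processing units (QPUs) and concatenate the outputs. On two benchmarks they report accuracy comparable to that of centric models. Their split model is a different model, however, and it comes with no guarantee of reproducing the centric one.

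Circuit cutting does give such a guarantee. Call a circuit $d$-sparse if each qubit meets at most $d$ two-qubit gates. Bravyi, Smith and Smolin \cite{bss} add $k$ virtual qubits to a $d$-sparse circuit with $2^{O(kd)}$ repetitions. Later gate and wire cutting methods improve the constants but remain exponential in the number of cuts \cite{peng,mf,ps,hl,frohler}. Work on quantum learning therefore truncates the cutting expansion \cite{mgd}, uses uncoupled subcircuits \cite{singh}, or restricts the interface between them \cite{dragoi}. Marshall, Tura and Dunjko \cite{mtd} explain the difficulty. If a scheme that modifies a circuit only at the cut gates could remove even one qubit in polynomial time, then $\mathsf{BPP}=\mathsf{BQP}$. They leave open whether an unrestricted scheme can remove a qubit efficiently.

We give such a scheme. It replaces $d$ by $\log(2d)$ in the exponent of \cite{bss}, and it yields a distributed QLSTM that is statistically equivalent to the centric one. The construction builds on two known ideas. One is the recursive block multiplication that Aaronson and Chen use to trade memory for time in classical simulation \cite{ac}. The other is the multiplication of Hamiltonian-encoded matrices by group commutators, due to Zhao et al.\ \cite{zhao} and developed with two ancilla qubits by Kang and Su \cite{ks}. It parallels the classical constructions of Barrington \cite{barrington} and of Ben-Or and Cleve \cite{boc}.

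Combining these ideas directly gives only a super-polynomial bound. Each level of the recursion costs a factor that grows with the required precision, and there are logarithmically many levels. Our main technical contribution, Lemma~\ref{lem:compose}, makes this factor independent of the precision. Its proof writes the target as a product of successively smaller corrections, as in the Solovay--Kitaev algorithm \cite{sk}, and allocates accuracy among them as in multilevel Monte Carlo \cite{giles}.

Section~\ref{sec:method} describes the model, the construction and its resource count. Section~\ref{sec:results} proves the guarantees and compares them with earlier methods. Section~\ref{sec:concl} discusses their limits.

\section{Methodology}
\label{sec:method}

Throughout, $\|\cdot\|$ is the operator norm, and a \emph{contraction} is an operator of norm at most one. Constants in $O(\cdot)$ are absolute. We count arbitrary noiseless one- and two-qubit gates, allow them between any qubits of one module, and treat classical real arithmetic as exact.

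\subsection{The Centric QLSTM Cell}

Let $\mathbf{v}_t=[\mathbf{h}_{t-1};\mathbf{x}_t]\in\mathbb{R}^{d_h+d_x}$ collect the hidden state and the input. With $\sigma$ the sigmoid, the cell computes
\begin{subequations}\label{eq:cell}
\begin{align}
\mathbf{f}_t&=\sigma(\mathrm{VQC}_f(\mathbf{v}_t)),\\
\mathbf{i}_t&=\sigma(\mathrm{VQC}_i(\mathbf{v}_t)),\\
\mathbf{o}_t&=\sigma(\mathrm{VQC}_o(\mathbf{v}_t)),\\
\mathbf{c}_t&=\mathbf{f}_t\odot\mathbf{c}_{t-1}+\mathbf{i}_t\odot\tanh(\mathrm{VQC}_C(\mathbf{v}_t)),\\
\mathbf{h}_t&=\mathbf{o}_t\odot\tanh(\mathbf{c}_t).
\end{align}
\end{subequations}
Each VQC applies an $N$-qubit circuit $U=U(\mathbf{v}_t,\boldsymbol\theta)$ to $\ket{0^N}$ and returns the expectations $\langle Z_j\rangle$ for $j\le d_h$. On hardware these are estimated from \emph{shots}, each of which measures $U\ket{0^N}$ in the computational basis.

We assume only that $U$ has at most $G\ge1$ gates, including the encoding gates. Any ansatz and any amount of data re-uploading are allowed.

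\subsection{Partitioning for a Distributed QLSTM}

The \emph{split} QLSTM of \cite{source} divides $\mathbf{v}_t$ into sub-vectors $\mathbf{v}_t^{(1)},\dots,\mathbf{v}_t^{(M)}$. The $m$th part of every gate is computed from $\mathbf{v}_t^{(m)}$ alone.

We instead keep $U$ and partition its qubits. Suppose a module has $q$ qubits, with $3\le q<N$. Two of them form a \emph{control register}. The other $n=q-2$ hold a \emph{physical} subset of the qubits of $U$. The remaining
\begin{equation}
k=N-q+2
\end{equation}
qubits of $U$ are \emph{virtual} and are never stored. A \emph{cut gate} joins a physical qubit to a virtual one. Let $n_c$ be the number of cut gates, and put
\begin{equation}
\ell=\max\{1,\,2n_c/k\}.
\end{equation}
For a $d$-sparse circuit with $d\ge1$, we have $n_c\le kd$ and hence $\ell\le2d$.

For virtual basis states $u,w\in\{0,1\}^k$, the \emph{block} $U_{uw}=\bra{u}U\ket{w}$ is a contraction on the physical qubits. Blocks multiply according to
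\begin{equation}\label{eq:block}
(U'U'')_{uw}=\sum_{z\in\{0,1\}^k}U'_{uz}U''_{zw}.
\end{equation}
We will evaluate this rule recursively inside a single module.

\subsection{Encoding Blocks as Rotations}

Label the control basis $\ket0,\dots,\ket3$ in binary. For distinct $a,b\in\{0,1,2\}$ and an operator $A$ on the physical qubits, define
\begin{equation}
E_{ab}(A)=\ket a\bra b\otimes A-\ket b\bra a\otimes A^\dagger .
\end{equation}
This operator is anti-Hermitian, is additive in $A$, and has norm $\|A\|$. Let $e$ be the third element of $\{0,1,2\}$. Then
\begin{align*}
E_{ae}(A)E_{eb}(B)&=\ket a\bra b\otimes AB,\\
E_{eb}(B)E_{ae}(A)&=\ket b\bra a\otimes B^\dagger A^\dagger .
\end{align*}
Subtracting gives the identity used in \cite{zhao,ks}:
\begin{equation}\label{eq:comm}
[E_{ae}(A),E_{eb}(B)]=E_{ab}(AB).
\end{equation}

An \emph{elementary rotation} is a unitary $e^{\tau E_{ab}(\lambda R)}$, where $\tau$ is real, $|\lambda|\le1$, and $R$ is a circuit of at most $G$ gates on the physical qubits. Its inverse is also an elementary rotation. Let $\mathrm{C}_a(R)$ apply $R$ when the control is $\ket a$ and do nothing otherwise. Then
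\begin{equation}\label{eq:leaf}
e^{\tau E_{ab}(\lambda R)}=\mathrm{C}_a(R)\,e^{\tau E_{ab}(\lambda I)}\,\mathrm{C}_a(R)^\dagger .
\end{equation}
The middle factor acts only on the control register. Each controlled gate of $R$ acts on at most four qubits, so it decomposes into $O(1)$ gates without ancillas \cite{barenco}. An elementary rotation therefore takes $O(G)$ gates.

\begin{definition}\label{def:cost}
An operator $A$ \emph{has cost} $\Lambda$ if the following holds for all distinct $a,b\in\{0,1,2\}$ and all $\tau,\eta\in(0,1]$. We can construct a product $W$ of at most $\Lambda\eta^{-2}$ elementary rotations with
\[
\|W-e^{\tau E_{ab}(A)}\|\le\tau\eta .
\]
\end{definition}

The operators $\lambda R$, including $I$, have cost $1$. The norm in Definition~\ref{def:cost} is taken on the whole module. Thus $W$ needs no clean workspace, and all levels of a recursion can share the same two control qubits.

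\subsection{Multilevel Commutator Circuits}

\subsubsection{Telescoping corrections}

Let $\xi=(X_z,Y_z)_{z=1}^{r}$ be a tuple of arbitrary complex square matrices of one size, and let $\|\xi\|$ be the largest of their norms. Define
\begin{align}
H(\xi)&=\sum_{z=1}^r[X_z,Y_z],\\
\Gamma_z(s)&=e^{sX_z}e^{sY_z}e^{-sX_z}e^{-sY_z},\\
Q(s)&=\prod_{z=1}^r\Gamma_z(s)\prod_{z=1}^r\Gamma_z(-s).
\end{align}
Pairing $s$ with $-s$ is a standard way to cancel the cubic error \cite{cw}. Fix $0<\tau\le1/(8r)$. For $j\ge0$, set
\begin{equation}
s_j=2^{-j}\sqrt{\tau/2},\qquad F_j(\xi)=Q(s_j)^{4^j}.
\end{equation}
Define the corrections $\Delta_0=F_0$ and $\Delta_j=F_{j-1}^{-1}F_j$ for $j\ge1$, so that
\begin{equation}\label{eq:telescope}
F_J=\Delta_0\Delta_1\cdots\Delta_J .
\end{equation}
The next lemma shows that later corrections depend only weakly on $\xi$.

\begin{lemma}\label{lem:word}
There is an absolute constant $C_1\ge1$ with the following property. For all $j\ge0$, all $\|\xi\|\le1$ and all $\|\xi'-\xi\|\le1$,
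\begin{align}
\|F_j(\xi)-e^{\tau H(\xi)}\|&\le C_1r\tau4^{-j},\label{eq:trunc}\\
\|\Delta_j(\xi')-\Delta_j(\xi)\|&\le2C_1r\tau4^{-j}\,\|\xi'-\xi\|.\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
We first work on the larger ball $\|\xi\|\le2$. There the power series of $\Gamma_z(s)$ is majorized by $e^{8|s|}$. For $|s|\le1$ this gives
\[
\Gamma_z(s)=I+s^2[X_z,Y_z]+s^3T_z+O(s^4),
\]
where $T_z$ is independent of $s$ and has norm $O(1)$.

Take $s=s_j$, so that $rs^2\le1/16$. The product $Q(s)$ has $2r$ factors of the form $I+O(s^2)$. When it is expanded, the terms containing two or more non-identity parts sum to $O(r^2s^4)$. Among the other terms, the cubic parts of $\Gamma_z(s)$ and $\Gamma_z(-s)$ cancel. Since $\|H\|\le8r$,
\[
Q(s)=I+2s^2H+O(r^2s^4)=e^{2s^2H}+O(r^2s^4).
\]
Both $Q(s)$ and $e^{2s^2H}$ have norm at most $e^{O(rs^2)}$. Raise them to the power $4^j$, and use $2s^24^j=\tau$ and $r\tau\le1/8$:
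\begin{equation}\label{eq:Fj}
\|F_j-e^{\tau H}\|\le4^j\,O(r^2s^4)\,e^{O(r\tau)}=O(r\tau4^{-j}).
\end{equation}

The inverse $\Gamma_z(s)^{-1}$ is the same commutator with $X_z$ and $Y_z$ exchanged, so it is also $I+O(s^2)$. Hence $\|F_j^{-1}\|\le e^{O(r\tau)}=O(1)$. For $j\ge1$ we have $\Delta_j-I=F_{j-1}^{-1}(F_j-F_{j-1})$, which is $O(r\tau4^{-j})$ by \eqref{eq:Fj}. Also $\Delta_0-I=Q(s_0)-I=O(r\tau)$. We can therefore choose $C_1\ge1$ so that, on the whole ball $\|\xi\|\le2$, both \eqref{eq:trunc} and
\begin{equation}\label{eq:small}
\|\Delta_j(\xi)-I\|\le C_1r\tau4^{-j}
\end{equation}
hold.

Now let $\|\xi\|\le1$ and $0<\|\xi'-\xi\|\le1$. The function
\[
\zeta\longmapsto\Delta_j\!\left(\xi+\zeta\,\frac{\xi'-\xi}{\|\xi'-\xi\|}\right)-\Delta_j(\xi)
\]
is entire and vanishes at $\zeta=0$. By \eqref{eq:small}, its norm is at most $2C_1r\tau4^{-j}$ for $|\zeta|\le1$. Apply the Schwarz lemma to its matrix elements between unit vectors and set $\zeta=\|\xi'-\xi\|$. This gives \eqref{eq:lip}.
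\end{proof}

\subsubsection{Composition without loss in precision}

The correction $\Delta_j$ has length of order $4^j$, but its sensitivity is of order $4^{-j}$. It can therefore be built from much coarser, and hence much cheaper, subcircuits.

\begin{lemma}\label{lem:compose}
There is an absolute constant $C_0\ge1$ with the following property. If $A_1,B_1,\dots,A_r,B_r$ are contractions of cost $\Lambda$, then $\sum_zA_zB_z$ has cost $C_0r^4\Lambda$.
\end{lemma}

\begin{proof}
Fix $a,b,\eta$, and let $e$ be the third level. Put $X_z=E_{ae}(A_z)$ and $Y_z=E_{eb}(B_z)$. Then $\|\xi\|\le1$, and \eqref{eq:comm} gives $H(\xi)=E_{ab}(\sum_zA_zB_z)$. Assume first that $\tau\le1/(8r)$, so that every $s_j\le1/4$.

\emph{Construction.} Set
\[
\beta=\frac{\eta}{24C_1r},\qquad\eta_j=3^j\beta,
\]
and let $J\ge0$ be the largest integer with $4^J\beta\le1/2$. Then $4^{-J}<8\beta$, and $\eta_j\le1/2$ for all $j\le J$.

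Since $s_{j-1}=2s_j$, the correction $\Delta_j$ is a word in the letters $e^{\pm s_jX_z}$ and $e^{\pm s_jY_z}$. The factor $F_j$ contributes $8r4^j$ letters and $F_{j-1}^{-1}$ contributes $4r4^j$, so the length is at most $12r4^j$.

For each $j\le J$ and each $z$, use Definition~\ref{def:cost} to choose circuits $g_{z,j}$ and $g'_{z,j}$ within $s_j\eta_j$ of $e^{s_jX_z}$ and $e^{s_jY_z}$. In the word $\Delta_j$, substitute these same circuits for every occurrence of the two letters. Substitute their exact inverses for the inverse letters. Call the result $W_j$, and let $W=W_0W_1\cdots W_J$.

\emph{Error.} Both $g_{z,j}$ and $e^{s_jX_z}$ lie within $1/2$ of $I$. On that ball the power series of the logarithm is Lipschitz with constant $\sum_{i\ge1}2^{-(i-1)}=2$. Moreover $\log e^{s_jX_z}=s_jX_z$, because $s_jX_z$ is anti-Hermitian with norm at most $1/4$. Hence
\[
\|s_j^{-1}\log g_{z,j}-X_z\|\le2\eta_j\le1,
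\]
and the same bound holds for $g'_{z,j}$ and $Y_z$.

Let $\xi_j$ be the tuple of these rescaled logarithms. Then $W_j=\Delta_j(\xi_j)$ exactly, and $\|\xi_j-\xi\|\le2\eta_j$. Every $W_j$ and every $\Delta_j(\xi)$ is unitary, so errors add in the product \eqref{eq:telescope}. By Lemma~\ref{lem:word},
\begin{align*}
\|W-e^{\tau H(\xi)}\|
&\le\sum_{j=0}^J4C_1r\tau4^{-j}\eta_j+C_1r\tau4^{-J}\\
&\le(16+8)\,C_1r\tau\beta=\tau\eta .
\end{align*}

\emph{Size.} The number of elementary rotations in $W$ is at most
\begin{align*}
\sum_{j=0}^J12r4^j\Lambda\eta_j^{-2}
&\le12r\Lambda\beta^{-2}\sum_{j\ge0}(4/9)^j\\
&\le22\,(24C_1)^2r^3\Lambda\eta^{-2}.
\end{align*}

For general $\tau\le1$, build $W$ for the angle $\tau/(8r)$ and repeat it $8r$ times. The total error is at most $\tau\eta$. The lemma follows with $C_0=176\,(24C_1)^2$.
\end{proof}

\subsection{Resource Estimation for Blocks}

Let $\kappa=\log_2C_0$, an absolute constant, and define
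\begin{equation}\label{eq:overhead}
\Lambda_*=2^{8k}\,\ell^{\,4k+\kappa}.
\end{equation}

\begin{lemma}\label{lem:blocks}
Every block $U_{uw}$ has cost $C_0\Lambda_*$.
\end{lemma}

\begin{proof}
Let $\nu\ge0$ be the least integer with $k2^\nu\ge n_c$. Then $2^\nu\le\ell$. Divide $U$ into $2^\nu$ consecutive segments, possibly empty, with at most $k$ cut gates each.

Expand every cut gate as $g=\sum_PP\otimes g_P$, where $P$ runs over the four Pauli operators on its physical qubit. Here $g_P=\frac12\operatorname{tr}_1[(P\otimes I)g]$ is the average of two blocks of a unitary, so it is a contraction. A segment is therefore a sum of at most $4^k$ terms $R_z\otimes V_z$. Each $R_z$ is a unitary circuit of at most $G$ gates on the physical qubits, and each $V_z$ is a contraction on the virtual qubits.

The $(u,w)$ block of the segment is $\sum_z(\lambda_zR_z)\,I$, where $\lambda_z=\bra uV_z\ket w$ has modulus at most one. By Lemma~\ref{lem:compose} with $r\le4^k$, this block has cost $C_02^{8k}$.

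Now merge adjacent segments in pairs, for $\nu$ rounds. By \eqref{eq:block}, each new block is a sum of $2^k$ products of earlier blocks. These earlier blocks are contractions, because they are blocks of unitaries. By Lemma~\ref{lem:compose}, each round multiplies the cost by $C_02^{4k}=2^{4k+\kappa}$. The final cost is $C_02^{8k}(2^\nu)^{4k+\kappa}\le C_0\Lambda_*$.
\end{proof}

The construction is explicit. Each coefficient $\lambda_z$ is found by applying at most $G$ small matrices to a vector of length $2^k$. The classical compilation time is therefore within a factor $2^{O(k)}$ of the gate bounds below.

\section{Results}
\label{sec:results}

\subsection{Error Floor of the Split QLSTM}

We first show that splitting can lose all predictive power. The statement concerns inputs that span several sub-vectors, which is unavoidable once $d_x$ exceeds the number of features that one module encodes. It does not conflict with the scalar time-series experiments of \cite{source}.

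\begin{proposition}\label{prop:split}
Let $\mathbf{h}_0=\mathbf{c}_0=0$, let $\mathbf{x}_1$ be uniform on $\{0,\pi\}^{d_x}$, and let $\chi=\prod_i\cos x_{1,i}$. Some centric QLSTM with an affine readout of $\mathbf{h}_1$ outputs $\chi$ exactly. If no sub-vector contains all coordinates of $\mathbf{x}_1$, then every split QLSTM with an affine readout $y$ has
\[
\mathbb{E}(y-\chi)^2\ge1=\operatorname{Var}\chi .
\]
Its $R^2$ score is thus at most zero, at any circuit depth.
\end{proposition}

\begin{proof}
Encode each coordinate of $\mathbf{v}_1$ by an $R_y$ rotation on its own qubit. The first qubit carries a hidden coordinate and stays in $\ket0$. Add no further gates to $\mathrm{VQC}_i$ or $\mathrm{VQC}_o$, so their first outputs equal $1$. In $\mathrm{VQC}_C$, apply a CNOT from every input qubit to the first qubit, so its first output equals $\chi\in\{\pm1\}$. By \eqref{eq:cell}, the first coordinate of $\mathbf{h}_1$ is $\sigma(1)\tanh(\sigma(1)\tanh1)\,\chi$. The readout rescales this to $\chi$.

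In the split model, each coordinate of $\mathbf{h}_1$ depends on a single sub-vector. It is therefore independent of some coordinate of $\mathbf{x}_1$. Flipping that coordinate changes the sign of $\chi$, so $\mathbb{E}[y\chi]=0$. Hence $\mathbb{E}(y-\chi)^2=\mathbb{E}y^2+1$.
\end{proof}

\subsection{Running a Wide VQC on a Small Module}

A \emph{run} initializes one module, applies a circuit and measures.

\begin{theorem}\label{thm:main}
Let $U$ be an $N$-qubit circuit with at most $G$ gates. Let $3\le q<N$ and $0<\varepsilon\le1/2$, and define $k$ and $\Lambda_*$ as above. A $q$-qubit module can perform each of the following tasks.
\begin{enumerate}
\item[(a)] A run of $O(2^k\Lambda_*G\varepsilon^{-2})$ gates accepts with probability at least $\varepsilon2^{-k-2}$. Conditioned on acceptance, it returns an $N$-bit string whose law is within total variation distance $\varepsilon$ of a shot of $U$.
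\item[(b)] For any $j$, a single run of $O(2^{4k}\Lambda_*G\varepsilon^{-3}\log^2(1/\varepsilon))$ gates returns a value in $\{\pm1\}$ whose mean is within $\varepsilon$ of $\bra{0^N}U^\dagger Z_jU\ket{0^N}$.
\end{enumerate}
In particular, one sample from a $d$-sparse circuit takes
\begin{equation}\label{eq:headline}
(2d)^{O(N-q)}\,G\,\varepsilon^{-3}
\end{equation}
gates in expectation, summed over all runs.
\end{theorem}

\begin{proof}
(a) Put $\tau=\sqrt\varepsilon$ and $\eta=\varepsilon2^{-k/2-1}$. Choose $u\in\{0,1\}^k$ uniformly, and let $A_u=U_{u,0^k}$. By Lemma~\ref{lem:blocks}, there is a circuit $W_u$ with $O(\Lambda_*G\eta^{-2})$ gates that is within $\tau\eta$ of $e^{\tau E_{01}(A_u)}$. Apply it to $\ket1\ket{0^n}$ and measure every qubit. Accept if the control reads $0$, and return the physical outcome together with $u$.

The odd powers in the exponential series give
\[
\bra0e^{\tau E_{01}(A_u)}\ket1=\tau\sum_{i\ge0}\frac{(-\tau^2A_uA_u^\dagger)^i}{(2i+1)!}\,A_u .
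\]
The sum multiplying $A_u$ differs from $I$ by at most $(\sinh\tau-\tau)/\tau\le\tau^2/5$. Define
\[
\psi_u=A_u\ket{0^n},\qquad\tilde\psi_u=\tau^{-1}\bra0W_u\ket1\ket{0^n}.
\]
Then $\|\tilde\psi_u-\psi_u\|\le(\varepsilon/5)\|\psi_u\|+\eta$.

Let $\psi=\sum_u\psi_u\otimes\ket u$, which equals $U\ket{0^N}$, and let $\tilde\psi=\sum_u\tilde\psi_u\otimes\ket u$. Since $\sum_u\|\psi_u\|^2=1$,
\[
\|\tilde\psi-\psi\|\le\varepsilon/5+2^{k/2}\eta<\varepsilon .
\]
A run accepts and returns the string $w\in\{0,1\}^N$ with probability $2^{-k}\tau^2|\langle w|\tilde\psi\rangle|^2$. The acceptance probability is thus $2^{-k}\varepsilon\|\tilde\psi\|^2\ge\varepsilon2^{-k-2}$.

The conditional law is that of measuring $\tilde\psi/\|\tilde\psi\|$. The trace distance between this pure state and $\psi$ equals the distance from $\psi$ to the line spanned by $\tilde\psi$, which is less than $\varepsilon$. Total variation distance is at most trace distance, so (a) follows.

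(b) Let $A=(U^\dagger Z_jU)_{0^k,0^k}$. This is a Hermitian contraction, and the desired expectation is $\bra{0^n}A\ket{0^n}$. The circuit $U^\dagger Z_jU$ has at most $2G+1$ gates and $2n_c$ cut gates. Applied to this circuit, Lemma~\ref{lem:blocks} gives $A$ a cost of $O(2^{4k}\Lambda_*)$.

For any real $\tau$, the unitary $e^{\tau E_{01}(A)}$ maps $\ket1\ket{0^n}$ to
\[
\ket0\sin(\tau A)\ket{0^n}+\ket1\cos(\tau A)\ket{0^n}.
\]
Measuring Pauli $X$ on the control qubit that distinguishes $\ket0$ from $\ket1$ has mean $\bra{0^n}\sin(2\tau A)\ket{0^n}$.

We remove the sine by sampling a Fourier series, a device familiar from phase estimation \cite{lt}. The triangle wave satisfies, for $x\in[-1,1]$,
\[
x=\sum_{p\ge1\text{ odd}}\frac{8}{\pi^2p^2}\,(-1)^{(p-1)/2}\sin\frac{p\pi x}{2},
\]
and the weights $8/(\pi^2p^2)$ sum to one. Draw $p$ with these weights, use $\tau=p\pi/4$, and multiply the outcome by $(-1)^{(p-1)/2}$. With ideal rotations, the mean is exactly $\bra{0^n}A\ket{0^n}$.

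Now set $\mu=\lceil2/\varepsilon\rceil$ and $\eta=\varepsilon/(4+4\ln\mu)$. If $p>\mu$, return a uniformly random sign instead. This adds bias at most $\sum_{p>\mu}p^{-2}\le\varepsilon/2$. Otherwise, apply $p$ copies of the circuit for angle $\pi/4$ and precision $\eta$. This changes the conditional mean by at most $2p\eta$, which adds bias at most $2\eta\sum_{p\le\mu}p^{-1}\le\varepsilon/2$. The run uses $O(\mu\,2^{4k}\Lambda_*G\eta^{-2})$ gates, which proves (b).

Finally, repeating (a) until it accepts takes $O(4^k\Lambda_*G\varepsilon^{-3})$ gates in expectation. Substituting $\ell\le2d$ and $k\le3(N-q)$ gives \eqref{eq:headline}.
\end{proof}

For $q=N-1$, one sample takes $O\big(G(1+n_c)^{12+\kappa}\varepsilon^{-3}\big)$ gates in expectation. One qubit can therefore be removed from any circuit at polynomial cost, as asked in \cite{mtd}. Their no-go theorem does not apply here, because our scheme rewrites the whole circuit and not only the cut gates.

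\subsection{Inference and Training Across Modules}

A small error in one QLSTM gate could be amplified by the recurrence. Theorem~\ref{thm:main}(a) avoids this problem because it reproduces the law of each shot.

\begin{theorem}\label{thm:qlstm}
Consider any inference or training procedure for a centric QLSTM that takes at most $n_{\rm tot}$ shots. Suppose each of its circuits has at most $G$ gates and at most $n_c$ cut gates. Let $0<\delta\le1/2$, and replace every shot by an accepted sample from Theorem~\ref{thm:main}(a) with $\varepsilon=\delta/n_{\rm tot}$.

Then the joint law of all cell states, hidden states, predictions and parameter updates is within total variation distance $\delta$ of the centric one. The expected total number of gates is $O(4^k\Lambda_*G\,n_{\rm tot}^4\,\delta^{-3})$.
\end{theorem}

\begin{proof}
Give the two procedures the same data and the same classical random choices. As long as all earlier outcomes agree, they request a shot of the same circuit. By Theorem~\ref{thm:main}(a), the next two outcomes can be coupled so that they differ with probability at most $\varepsilon$.

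By a union bound, all outcomes agree with probability at least $1-\delta$. On that event every computed quantity agrees as well. Each of the at most $n_{\rm tot}$ samples takes $O(4^k\Lambda_*G\varepsilon^{-3})$ gates in expectation, which gives the stated total.
\end{proof}

For inference over $T$ steps with $S$ shots per VQC, $n_{\rm tot}=4ST$. The cost is thus polynomial in the sequence length, even for a chaotic recurrence. Parameter-shift training is covered because shifting an angle changes neither $G$ nor $n_c$. The trainable parameters are exactly those of the centric model.

Given $\mathbf{v}_t$, all runs at time $t$ are independent. A classical controller can divide them among any number of QPUs, with no quantum links between them.

\subsection{Comparison with Earlier Methods}

\begin{table}[!t]
\centering
\caption{Overhead of running a $d$-sparse $N$-qubit VQC on $q$-qubit modules at fixed accuracy.}
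\label{tab:compare}
\begin{tabular}{@{}lcc@{}}
\toprule
Method & Preserves the model & Overhead\\
\midrule
Split VQC \cite{source} & No (Prop.~\ref{prop:split}) & $O(1)$\\
Virtual qubits \cite{bss} & Yes & $2^{O((N-q)d)}$\\
Separate CNOT cuts \cite{mf} & Yes & $9^{n_c}$\\
Joint CNOT cuts \cite{ps} & Yes & $O(4^{n_c})$\\
Theorem~\ref{thm:main} & Yes & $(2d)^{O(N-q)}$\\
\bottomrule
\end{tabular}
\end{table}

Table~\ref{tab:compare} summarizes the bounds. For the cutting methods, the overhead counts repetitions of circuits no deeper than about the original, and $n_c$ refers to their own partition. For ours it counts all gates in all runs. Reference \cite{bss} also gives a $2^{O(k)}$ bound for Pauli-based computation, but the width in that model is the number of $T$ gates of the simulated circuit.

As an example, take a QLSTM ansatz with $L$ layers, each containing a ring of CNOT gates. Any partition of the ring cuts at least $2L$ gates, so the gate cutting bounds are exponential in $L$. Here $d=2L$, and our overhead is $(4L)^{O(N-q)}$. This is polynomial in $L$ for fixed $N-q$. When $L$ is polynomial in $N$, it remains $2^{o(N)}$ for all $N-q=o(N/\log N)$, and so is asymptotically below the cost of classical state-vector simulation.

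\section{\uppercase{Conclusions}}
\label{sec:concl}

We have shown that classically linked modules can reproduce any centric QLSTM, in both inference and training, at polynomial cost whenever they lack a fixed number of qubits. The split architecture cannot do this in general, and earlier faithful methods pay exponentially in the number of cut gates. The underlying theorem applies to arbitrary circuits and reduces the overhead of adding $k$ virtual qubits from $2^{O(kd)}$ to $(2d)^{O(k)}$.

The result has three limits. First, the constants are large and the compiled circuits are much deeper than the original, so the method suits error-corrected modules rather than present noisy ones. Second, extra modules add throughput, but their widths are not pooled. Third, the exponent grows with $N-q$. Some growth of the overhead is unavoidable unless $\mathsf{BPP}=\mathsf{BQP}$, since the case $q=3$ is classically simulable. Whether an overhead of the form $2^{O(N-q)}\operatorname{poly}(G)$ is achievable, the stronger scaling considered in \cite{mtd}, remains open.

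\begin{thebibliography}{99}
\small
\bibitem{lstm} S. Hochreiter and J. Schmidhuber, ``Long short-term memory,'' \emph{Neural Comput.}, vol. 9, 1997.
\bibitem{qlstm} S. Y.-C. Chen, S. Yoo, and Y.-L. L. Fang, ``Quantum long short-term memory,'' in \emph{Proc. ICASSP}, 2022.
\bibitem{gmo} L. Gonon, R. Mart\'inez-Pe\~na, and J.-P. Ortega, ``Feedback-driven recurrent quantum neural network universality,'' in \emph{Proc. ICLR}, 2026, arXiv:2506.16332.
\bibitem{source} K.-C. Chen, S. Y.-C. Chen, C.-Y. Liu, and K. K. Leung, ``Toward large-scale distributed quantum long short-term memory with modular quantum computers,'' in \emph{Proc. IWCMC}, 2025, arXiv:2503.14088.
\bibitem{bss} S. Bravyi, G. Smith, and J. A. Smolin, ``Trading classical and quantum computational resources,'' \emph{Phys. Rev. X}, vol. 6, 021043, 2016.
\bibitem{peng} T. Peng, A. W. Harrow, M. Ozols, and X. Wu, ``Simulating large quantum circuits on a small quantum computer,'' \emph{Phys. Rev. Lett.}, vol. 125, 150504, 2020.
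\bibitem{mf} K. Mitarai and K. Fujii, ``Constructing a virtual two-qubit gate by sampling single-qubit operations,'' \emph{New J. Phys.}, vol. 23, 023021, 2021.
\bibitem{ps} C. Piveteau and D. Sutter, ``Circuit knitting with classical communication,'' \emph{IEEE Trans. Inf. Theory}, vol. 70, 2024.
\bibitem{hl} A. W. Harrow and A. Lowe, ``Optimal quantum circuit cuts with application to clustered Hamiltonian simulation,'' arXiv:2403.01018, 2024.
\bibitem{frohler} F. J. Fr\"ohler, Y. Stade, C. Ufrecht, D. D. Scherer, and R. Wille, ``Scalable circuit cutting: A framework for combined gate and wire cuts using gate groups,'' arXiv:2608.05287, 2026.
\bibitem{mgd} S. C. Marshall, C. Gyurik, and V. Dunjko, ``High dimensional quantum machine learning with small quantum computers,'' \emph{Quantum}, vol. 7, 1078, 2023.
\bibitem{singh} P. Singh, A. N. Toosi, and R. Buyya, ``How much reconstruction does quantum machine learning need? Late fusion of uncoupled quantum subcircuits,'' arXiv:2608.05595, 2026.
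\bibitem{dragoi} S. Dr\u{a}goi, M. Gragera Garc\'es, and L. Pira, ``Structural conditions for distributed quantum advantage,'' arXiv:2610.04393, 2026.
\bibitem{mtd} S. C. Marshall, J. Tura, and V. Dunjko, ``All this for one qubit? Bounds on local circuit cutting schemes,'' arXiv:2303.13422, 2023.
\bibitem{ac} S. Aaronson and L. Chen, ``Complexity-theoretic foundations of quantum supremacy experiments,'' in \emph{Proc. CCC}, 2017, arXiv:1612.05903, Sec. 4.3.
\bibitem{zhao} L. Zhao, Z. Zhao, P. Rebentrost, and J. Fitzsimons, ``Compiling basic linear algebra subroutines for quantum computers,'' \emph{Quantum Mach. Intell.}, vol. 3, 2021.
\bibitem{ks} C. Kang and Y. Su, ``Quantum matrix arithmetics with Hamiltonian evolution,'' arXiv:2510.06316, 2025.
\bibitem{barrington} D. A. Barrington, ``Bounded-width polynomial-size branching programs recognize exactly those languages in NC$^1$,'' \emph{J. Comput. Syst. Sci.}, vol. 38, 1989.
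\bibitem{boc} M. Ben-Or and R. Cleve, ``Computing algebraic formulas using a constant number of registers,'' \emph{SIAM J. Comput.}, vol. 21, 1992.
\bibitem{sk} C. M. Dawson and M. A. Nielsen, ``The Solovay--Kitaev algorithm,'' \emph{Quantum Inf. Comput.}, vol. 6, 2006.
\bibitem{giles} M. B. Giles, ``Multilevel Monte Carlo path simulation,'' \emph{Oper. Res.}, vol. 56, 2008.
\bibitem{barenco} A. Barenco et al., ``Elementary gates for quantum computation,'' \emph{Phys. Rev. A}, vol. 52, 3457, 1995.
\bibitem{cw} A. M. Childs and N. Wiebe, ``Product formulas for exponentials of commutators,'' \emph{J. Math. Phys.}, vol. 54, 062202, 2013.
\bibitem{lt} L. Lin and Y. Tong, ``Heisenberg-limited ground-state energy estimation for early fault-tolerant quantum computers,'' \emph{PRX Quantum}, vol. 3, 010318, 2022.
\end{thebibliography}

\end{document}
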